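\documentclass[aps,prd,amsfonts,amssymb,amsmath,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{hyperref}

\newcommand{\eqnref}[1]{(\ref{eq:#1})}
\newcommand{\secref}[1]{Sec.~\ref{sec:#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\STF}{\operatorname{STF}}

\begin{document}

\title{Post-Newtonian gravitational wave energy spectrum of a parabolic encounter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the gravitational wave energy spectrum of a marginally bound encounter to 2.5 post-Newtonian (PN) order, for any mass ratio. Periapse precession is left unexpanded. It replaces the two Bessel functions of the Keplerian spectrum by four functions, for which we give series that converge at every frequency. Aligned black hole spins are included to 2PN order, and departures from unit eccentricity to first order. Integrating the spectrum reproduces the known 2PN energy loss exactly. For a small body on an equatorial Kerr orbit, the Keplerian peak frequency is multiplied by $1-0.62M/r_p+(3.24-0.85a/M)(M/r_p)^{3/2}+\ldots$. At low frequencies the spectrum is reduced by a factor $1-\frac12\sin^2\Delta\phi$, where $\Delta\phi$ is the total angle swept out.
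\end{abstract}

\maketitle

\section{Introduction}

A compact object that swings past the Galaxy's central black hole emits a short burst of gravitational waves, which the Laser Interferometer Space Antenna (LISA) may detect~\cite{Rubbo,Hopman}. Close passages of stellar-mass black holes give similar bursts at higher frequencies~\cite{Kocsis}. In both cases the orbit is very nearly parabolic (of zero binding energy), and the angle-averaged signal-to-noise ratio is set by the energy spectrum. For Keplerian motion and quadrupole emission this spectrum was found by Turner~\cite{Turner}, and by Berry and Gair~\cite{BG} (BG) as a limit of the harmonics of Peters and Mathews~\cite{PM}; see also~\cite{Grobner,Loutrel}. Their formula remains in use~\cite{Caputo}. BG estimated that its error reaches $10\%$ at periapses $r_p\sim20M$, and attributed this to precession.

Several related quantities are now known at higher post-Newtonian (PN) order. The total energy lost in a parabolic encounter has been found to 3PN order~\cite{CDG,Cho}. Bini and Geralico~\cite{BiniGeralico} obtained the 2PN spectrum of hyperbolic encounters as an expansion about infinite eccentricity, which is also the regime of post-Minkowskian waveforms~\cite{BDG,Geralico}. K\"alin and Porto~\cite{KP,Porto} treat 1PN modes at general eccentricity, and Porto uses 3PN information at small mass ratio to calculate tail effects on bound orbits. Closest to our problem, Liu and Cao~\cite{LiuCao} write the 3PN harmonics of bound orbits in terms of a set of integrals that grows with the PN order, and develop asymptotic approximations to these at high eccentricity. The conservative parabolic spectrum is implicit in a limit of such integrals, but to our knowledge it has not been extracted.

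Here we obtain the parabolic spectrum to 2.5PN order for arbitrary masses; the result is Eq.~\eqnref{spectrum}. Precession and the 2PN correction to Kepler's equation are both absorbed into the order of a generalised Airy integral, after which every multipole reduces to the same four functions. We give convergent series for these functions, add aligned spins and the leading correction in $1-e^2$, and find the shift of the peak and the low-frequency limit. The range of validity is discussed in \secref{application}.

\section{Parabolic Spectrum}

\subsection{Orbit}

We set $G=c=M=1$, where $M=M_1+M_2$, and write $\nu=M_1M_2$, $\Delta=M_1-M_2$ and $\sigma=1-3\nu$. Polynomials in $\nu$ are abbreviated as
\begin{equation}
[x,y]=x+y\nu,\qquad [x,y,z]=x+y\nu+z\nu^2 .
\end{equation}
For nonspinning bodies in harmonic coordinates, the 2PN energy and angular momentum per unit reduced mass are~\cite{BlanchetIyer}
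\begin{align}
\mathcal E={}&\frac{v^2}{2}-\frac1r+\frac{3\sigma}{8}v^4+\frac{[3,1]v^2+\nu\dot r^2}{2r}+\frac1{2r^2}+\frac{5[1,-7,13]}{16}v^6-\frac{[2,15]}{4r^3}\nonumber\\
&+\frac{[21,-23,-27]v^4+[0,2,-30]v^2\dot r^2-3\nu\sigma\dot r^4}{8r}+\frac{[14,-55,4]v^2+[4,69,12]\dot r^2}{8r^2},\\
j={}&r^2\dot\phi\left\{1+\frac\sigma2v^2+\frac{[3,1]}{r}+\frac{3[1,-7,13]}{8}v^4+\frac{[7,-10,-9]v^2-[0,2,5]\dot r^2}{2r}+\frac{[14,-41,4]}{4r^2}\right\}.
\end{align}
Our expansion parameter is $\epsilon=j^{-2}$. Putting $\mathcal E=0$ and $r=j^2\xi/2$, and solving iteratively for the velocities,
\begin{align}
\left(\frac{r\dot r}{j}\right)^2&=\xi-1+\epsilon\left([-10,5]+\frac{[16,-6]}{\xi}\right)+\epsilon^2\left(\frac{[52,-81,20]}{\xi}+\frac{[-132,75,-24]}{\xi^2}+\frac{[0,30,-2]}{\xi^3}\right),\label{eq:radial}\\
\frac{r^2\dot\phi}{j}&=1-\epsilon\frac{[8,-4]}{\xi}+\epsilon^2\left(\frac{[36,-3,20]}{\xi^2}-\frac{[0,12,8]}{\xi^3}\right).\label{eq:angular}
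\end{align}

We introduce a real parameter $w$, with $Y=1+w^2$ and $X=1/Y$, and look for a solution
\begin{equation}
r=R\,(Y+\beta_1+\beta_2X^2),\qquad t=T\theta,\qquad \theta=w+\frac{w^3}{3}+b\arctan w,
\end{equation}
where
\begin{equation}
R=\tfrac12\rho j^2,\qquad T=\tfrac12\rho^{3/2}j^3 .
\end{equation}
If $\beta_1=O(\epsilon)$ and $\beta_2,b=O(\epsilon^2)$, the left side of \eqnref{radial} is $\rho(Y-1)\{1+2\beta_1X+(\beta_1^2-2b)X^2-2\beta_2X^3\}$. The terms in $Y$ agree identically, and those in $1$, $X$, $X^2$ and $X^3$ fix
\begin{align}
\rho&=1+\epsilon[2,-2]+\tfrac12\epsilon^2[-16,13,1],& b&=\epsilon^2[30,-12],\nonumber\\
\beta_1&=\epsilon[-8,3]+\tfrac12\epsilon^2[16,-31,13],&\beta_2&=\epsilon^2[0,15,-1].
\end{align}
Equation \eqnref{angular} then becomes
\begin{equation}
\frac{\dd\phi}{\dd w}=\frac{2X}{\sqrt\rho}\left\{1+\left(\epsilon[8,-2]+\epsilon^2[0,7,-5]\right)X+\epsilon^2[66,9,11]X^2-\epsilon^2[0,42,6]X^3\right\},
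\end{equation}
which integrates to $\phi=2(1+k)\arctan w+\chi$, with
\begin{align}
k&=3\epsilon+\tfrac{15}{4}[7,-2]\epsilon^2,\\
\chi&=wX\left\{\epsilon[8,-2]+\epsilon^2\left(\tfrac12[83,-5,-5]+[33,-13,3]X-[0,14,2]X^2\right)\right\}.
\end{align}
The total angle swept out is $\Delta\phi=2\pi(1+k)$. This solution is the zero-energy counterpart of the quasi-Keplerian parametrisation~\cite{DamourSchafer}, and its 1PN part agrees with Eq.~(29) of Cho~\cite{Cho}.

\subsection{Multipole Moments}

Leaving tails aside for now, the 2PN luminosity is
\begin{equation}
\dot E=\frac15I^{(3)}_{ab}I^{(3)}_{ab}+\frac1{189}I^{(4)}_{abc}I^{(4)}_{abc}+\frac{16}{45}J^{(3)}_{ab}J^{(3)}_{ab}+\frac1{9072}I^{(5)}_{abcd}I^{(5)}_{abcd}+\frac1{84}J^{(4)}_{abc}J^{(4)}_{abc},
\label{eq:flux}
\end{equation}
where superscripts count time derivatives. Let $\mathbf n=\mathbf x/r$, let $\mathbf z$ be the unit normal to the orbit, and let $\STF$ denote the symmetric trace-free part. To the accuracy required~\cite{GopakumarIyer,Blanchet},
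\begin{align}
I_{ab}&=\nu r^2\STF\left\{\alpha_1n_an_b+\alpha_2v_av_b+2\alpha_3\dot r\,n_av_b\right\},\\
I_{abc}&=-\nu\Delta r^3\STF\left\{\left(1+\frac{[5,-19]}{6}v^2-\frac{[5,-13]}{6r}\right)n_an_bn_c+[1,-2]n_av_b(v_c-\dot rn_c)\right\},\\
J_{ab}&=-\nu\Delta r^3\dot\phi\STF z_a\left\{\left(1+\frac{[13,-68]}{28}v^2+\frac{[27,30]}{14r}\right)n_b+\frac{5[1,-2]}{28}\dot rv_b\right\},\\
I_{abcd}&=\nu\sigma r^4\STF n_an_bn_cn_d,\qquad J_{abc}=\nu\sigma r^4\dot\phi\STF z_an_bn_c,
\end{align}
where
\begin{align}
\alpha_1={}&1+\frac{29\sigma}{42}v^2-\frac{[5,-8]}{7r}+\frac{[253,-1835,3545]}{504}v^4-\frac{[355,1906,-337]}{252r^2}\nonumber\\
&+\frac{[2021,-5947,-4883]v^2-[131,-907,1273]\dot r^2}{756r},\nonumber\\
\alpha_2={}&\frac{11\sigma}{21}+\frac{[742,-335,-985]}{189r}+\frac{[41,-337,733]}{126}v^2+\frac{5[1,-5,5]}{63}\dot r^2,\nonumber\\
\alpha_3={}&-\frac{2\sigma}{7}-\frac{[13,-101,209]}{63}v^2-\frac{[1085,-4057,-1463]}{756r}.
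\end{align}

From each moment of rank $l$ we strip the mass factor ($\nu$, $-\nu\Delta$ or $\nu\sigma$), the trace removal and any $z_a$. This leaves a symmetric tensor in the orbital plane. Contracting all its indices with $\mathbf e=\hat{\mathbf x}-i\hat{\mathbf y}$ or $\bar{\mathbf e}$, using $m$ more of the former, defines a scalar $Q_{lm}\propto e^{-im\phi}$. Mass moments have $l+m$ even and current moments have $l+m$ odd. Apart from the mass factors, the squared norms of $I_{ab}$, $I_{abc}$, $J_{ab}$, $I_{abcd}$ and $J_{abc}$ are respectively
\begin{equation}
\frac{|Q_{22}|^2}{2}+\frac{Q_{20}^2}{6},\quad
\frac{|Q_{33}|^2}{4}+\frac{3|Q_{31}|^2}{20},\quad
\frac{|Q_{21}|^2}{2},\quad
\frac{|Q_{44}|^2}{8}+\frac{|Q_{42}|^2}{14}+\frac{9Q_{40}^2}{280},\quad
\frac{|Q_{32}|^2}{6}+\frac{Q_{30}^2}{10},
\label{eq:norms}
\end{equation}
and likewise for their time derivatives.

The scalars are simplest in the variables
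\begin{equation}
s=iw,\qquad p=1+s,\qquad q=1-s,
\end{equation}
for which $pq=Y$, $p+q=2$ and $e^{-2i\arctan w}=q/p$. We define $P_{lm}$ by
\begin{equation}
Q_{lm}=\left(\frac qp\right)^{mk}P_{lm}(s)\times\begin{cases}R^l,& l+m\text{ even},\\ jR^{l-1},& l+m\text{ odd},\end{cases}
\end{equation}
so that $P_{l,-m}(s)=P_{lm}(-s)$. Substituting the orbit into $Q_{20}=r^2(\alpha_1+\alpha_2v^2+2\alpha_3\dot r^2)$ gives
\begin{equation}
P_{20}=Y^2+\frac\epsilon7\left([-104,4]Y+16\sigma\right)+\frac{\epsilon^2}{7}\left([96,-125,15]Y+[355,402,-266]+\tfrac19[-434,1432,632]X\right).
\label{eq:P20}
\end{equation}
Since $\mathbf v\cdot\mathbf e=(\dot r-ir\dot\phi)e^{-i\phi}$, we have $P_{22}=(q/p)^2e^{-2i\chi}(P_{20}-\Xi_1-s\,\Xi_2)$, where
\begin{align}
\Xi_1&=\frac{2\alpha_2r^4\dot\phi^2}{R^2}=\frac{88\sigma}{21}\epsilon+\epsilon^2\left(-\frac{352}{21}[1,-4,3]+\frac{16}{189}[103,1276,176]X-\frac{160}{63}[1,-5,5]X^2\right),\nonumber\\
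\Xi_2&=\frac{2(\alpha_2+\alpha_3)r^3\dot r\dot\phi}{wR^2}=\frac{40\sigma}{21}\epsilon+\epsilon^2\left(-\frac{40}{7}[1,-4,3]+\frac{4}{189}[743,5447,13]X-\frac{160}{63}[1,-5,5]X^2\right).
\end{align}
On expanding $e^{-2i\chi}$ and taking partial fractions,
\begin{align}
P_{22}={}&q^4-\epsilon\left([16,-4]q^3+\frac{8\sigma}{7}q^2-\frac{8\sigma}{21}\frac{q^2}{p}\right)\nonumber\\
&+\epsilon^2\left([-83,5,5]q^3+\frac{[219,-288,76]q^2+[-804,-118,58]q+[-1695,400,4]}{7}\right)\nonumber\\
&+\frac{\epsilon^2}{189}\left(\frac{[93440,-20728,808]}{p}-\frac{[3842,2120,424]}{p^2}+\frac{[524,-1648,-848]}{p^3}\right).
\end{align}
In the corrections to the other moments it is enough to use the Newtonian value $\dot r-ir\dot\phi=-2i/(jq)$. This yields
\begin{align}
P_{21}&=q^2-\epsilon\left([8,-2]q-\frac{[11,13]}{7}+\frac{[27,16]}{7p}\right),\\
P_{33}&=q^6-\epsilon q^4\left([24,-6]q+\frac{[5,-16]}{3}+\frac{[2,8]}{3p}\right),\\
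P_{31}&=p^2q^4-\epsilon q^3\left([8,-2]p^2+\frac{[43,4]}{3}p-\frac{[4,-8]}{3}\right),\\
P_{32}&=q^4,\qquad P_{30}=Y^2,\qquad P_{4m}=p^{4-m}q^{4+m}\quad(m=0,2,4).\label{eq:Plast}
\end{align}

\subsection{Fourier Integrals}

Let $\lambda=\omega T>0$ be a dimensionless frequency. The Fourier phase and the precession factor combine as
\begin{equation}
e^{i\omega t}\left(\frac qp\right)^{mk}=e^{i\lambda(w+w^3/3)}\left(\frac qp\right)^{\kappa_m},\qquad \kappa_m=mk-\frac{b\lambda}{2}.
\end{equation}
For a real rational function $h(s)$ with poles only at $s=\pm1$, we therefore define
\begin{equation}
\av{h}_\kappa=\frac1\pi\operatorname{Re}\int_0^{\infty e^{i\pi/6}}h(iw)\exp\left\{i\lambda\left(w+\frac{w^3}{3}\right)-2i\kappa\arctan w\right\}\dd w .
\label{eq:bracket}
\end{equation}
On this ray the Fourier phase has modulus $\exp\{-\lambda(|w|/2+|w|^3/3)\}$, so the integral converges absolutely. Integrals of this type with integer $\kappa$ occur in the tidal capture theory of Press and Teukolsky~\cite{PT}.

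The derivative $Q^{(l+1)}_{lm}$ is analytic and decays in the sectors $0\le\arg w\le\pi/6$ and $5\pi/6\le\arg w\le\pi$. Its Fourier integral can thus be moved from the real axis to the rays $\arg w=\pi/6$ and $5\pi/6$. After $l+1$ integrations by parts the two rays give complex conjugate contributions. Up to a constant phase, the transform with respect to $\theta$ of $\dd^{l+1}\{(q/p)^{mk}P_{lm}\}/\dd\theta^{l+1}$ is then $2\pi H_{lm}$, where
\begin{equation}
H_{lm}=\lambda^{l+1}\av{(Y+bX)P_{lm}}_{\kappa_m}.
\end{equation}

To evaluate these amplitudes we reduce them to a few master integrals, as is done for scattering waveforms~\cite{BDG}. The vanishing of a total derivative along the two rays gives
\begin{equation}
\lambda\av{Yh}=\av{2\kappa Xh-\dd h/\dd s}.
\label{eq:parts}
\end{equation}
Four functions of $\kappa$ and $\lambda$ suffice:
\begin{equation}
A=\av{1},\qquad B=-\av{s},\qquad C=\av{X},\qquad D=-\av{sX}.
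\end{equation}
To see this, put $F_n=\av{q^n}$, $G_n=\av{q^n/p}$ and $Z_n=\av{Yq^n}$. Equation \eqnref{parts} and $p+q=2$ give, for $n\ge0$,
\begin{equation}
\lambda Z_n=nF_{n-1}+2\kappa G_{n-1},\qquad F_{n+2}=2F_{n+1}-Z_n,\qquad G_{n+1}=2G_n-F_n,
\label{eq:recur}
\end{equation}
starting from $F_0=A$, $F_1=A+B$, $G_{-1}=C$ and $G_0=C+D$. Once positive powers of $p$ have been eliminated, $H_{lm}/\lambda^{l+1}$ follows from \eqnref{P20}--\eqnref{Plast} by the replacements
\begin{equation}
q^n\to Z_n,\qquad \frac{q^n}{p}\to F_{n+1},\qquad X\to A,\qquad \frac1{p^2}\to G_1,\qquad\frac1{p^3}\to2\lambda F_1-G_0,
\label{eq:rules}
\end{equation}
with $bG_3$ added when $l=m=2$. The term $bX$ is beyond 2PN order in the other modes. The last replacement uses \eqnref{parts} with $h=1/p$, and omits a term $O(\kappa)$ that would enter at 3PN order.

Equation \eqnref{parts} is unchanged when $s$, $\lambda$ and $\kappa$ all change sign. Hence, up to an overall sign, $H_{l,-m}$ is obtained from $H_{lm}$ by reversing the signs of $B$, $D$ and the explicit factors of $\lambda$ and $\kappa$, and then setting $\kappa=\kappa_{-m}$ throughout.

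For example, the dominant amplitude begins
\begin{align}
H_{22}={}&16\lambda^2F_1-4\lambda A+8\kappa\lambda\left\{\lambda(2G_0-A-F_1)-G_0-2C\right\}+4\kappa^2\lambda C\nonumber\\
&-\epsilon\lambda^2\left\{[96,-24]F_1-\frac{8\sigma}{21}\left((4\lambda-6)F_1-A\right)\right\}+O(\epsilon^2).
\label{eq:H22}
\end{align}
At leading order the others are
\begin{gather}
H_{20}=-4\lambda A,\qquad H_{21}=2\lambda^2F_1,\qquad H_{31}=-20\lambda^2F_1,\qquad H_{33}=12\lambda^2\{(8\lambda-5)F_1-2A\},\nonumber\\
H_{32}=\lambda H_{22},\qquad H_{30}=\lambda H_{20},\qquad H_{40}=80\lambda^2B,\qquad H_{42}=-\tfrac43H_{33},\nonumber\\
H_{44}=16\lambda^2\{(32\lambda^2-56\lambda+5)F_1-(8\lambda-9)A\}.
\label{eq:Hlead}
\end{gather}

It remains to evaluate the four functions. Differentiating \eqnref{bracket} at fixed $\kappa$ gives $3\partial_\lambda\av h=\av{s(2+Y)h}$, and with \eqnref{parts},
\begin{align}
3\lambda A'&=-A-2\kappa D-2\lambda B,& 3\lambda C'&=-\lambda(B+2D),\nonumber\\
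3\lambda B'&=-2B+2\kappa(A+C)-2\lambda A,& 3\lambda D'&=2\kappa C+\lambda(A-2C).
\label{eq:ode}
\end{align}
We write this as $3\lambda\mathbf y'=(\mathsf M_0+\lambda\mathsf M_1)\mathbf y$ for the column vector $\mathbf y=(A,B,C,D)$. The only finite singular point is $\lambda=0$, and it is regular. The eigenvalues of $\mathsf M_0/3$ are $-2/3$, $-1/3$, $0$ and $0$, no two of which differ by a nonzero integer. A fundamental matrix is therefore an entire function times $\lambda^{\mathsf M_0/3}$ (Coddington and Levinson~\cite{CL}, Chap.~4), and the series
\begin{equation}
\mathbf y=\sum_{n=-2}^\infty(\mathbf y_n+\mathbf u_n\ln\lambda)\lambda^{n/3}
\label{eq:series}
\end{equation}
converges for all $\lambda>0$. For $n\ge1$ its coefficients are fixed by
\begin{equation}
(n-\mathsf M_0)\mathbf u_n=\mathsf M_1\mathbf u_{n-3},\qquad (n-\mathsf M_0)\mathbf y_n=\mathsf M_1\mathbf y_{n-3}-3\mathbf u_n .
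\end{equation}
For $n\le0$ the same equations require $\mathbf u_{-2}=\mathbf u_{-1}=0$ and
\begin{gather}
\mathbf y_{-2}=c_B(0,1,0,0),\qquad \mathbf y_{-1}=c_A(1,2\kappa,0,0),\qquad \mathbf u_0=\tfrac23\kappa c_C(-2\kappa,-2\kappa^2,0,1),\nonumber\\
\mathbf y_0=c_C(4\kappa^2,\kappa+6\kappa^3,1,0)+c_D(-2\kappa,-2\kappa^2,0,1).
\end{gather}

The four constants follow from the limit $\lambda\to0$ of \eqnref{bracket}. In $A$ and $B$ we rescale $w$ by $\lambda^{-1/3}$, so that $\arctan w\to\pi/2$ and gamma functions remain. In $C$ we may set $\lambda=0$ and substitute $w=\tan\vartheta$. Thus
\begin{equation}
c_A=\frac{\Gamma(1/3)}{3^{2/3}\pi}\cos\pi\!\left(\kappa-\tfrac16\right),\qquad c_B=\frac{\Gamma(2/3)}{3^{1/3}\pi}\cos\pi\!\left(\kappa+\tfrac16\right),\qquad c_C=\frac{\sin\pi\kappa}{2\pi\kappa}.
\label{eq:constants}
\end{equation}
In $D$ we separate from $e^{-2i\kappa\arctan w}$ its limit $e^{-i\pi\kappa}$, which contributes an exponential integral:
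\begin{equation}
-\pi D=\int_0^{\pi/2}\tan\vartheta\,(\sin2\kappa\vartheta-\sin\pi\kappa)\,\dd\vartheta-\frac13\operatorname{Re}\left\{ie^{-i\pi\kappa}\left(\gamma_{\rm E}+\ln\frac{-i\lambda}{3}\right)\right\}+o(1).
\end{equation}
Here $\gamma_{\rm E}$ is Euler's constant. For the first term we insert $\cos^\alpha\vartheta$, integrate by parts, use (Gradshteyn and Ryzhik~\cite{GR} 3.631.9)
\begin{equation}
\int_0^{\pi/2}\cos^\alpha\vartheta\cos2\kappa\vartheta\,\dd\vartheta=\frac{\pi\Gamma(1+\alpha)}{2^{1+\alpha}\Gamma(1+\alpha/2+\kappa)\Gamma(1+\alpha/2-\kappa)},
\end{equation}
and let $\alpha\to0$. In terms of the digamma function $\psi$,
\begin{equation}
c_D=\frac{\cos\pi\kappa}{6}+\frac{\sin\pi\kappa}{\pi}\left\{\frac13\ln\frac83+\frac43\gamma_{\rm E}+\frac{\psi(1+\kappa)+\psi(1-\kappa)}{2}\right\}.
\end{equation}
This determines the series completely.

\subsection{Energy Spectrum}

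Parseval's theorem applied to \eqnref{flux} and \eqnref{norms} now gives the spectrum at integer PN orders. Two further kinds of term contribute to the waves up to 2.5PN order~\cite{Blanchet}.

The first is the tail. It multiplies the transform of each moment by $1+\pi\omega+2i\omega\ln(\omega\tau)$, where the constant $\tau$ depends on the moment~\cite{BlanchetSchafer}. As $\omega=O(j^{-3})$, the squared modulus of this factor is $1+2\pi\omega$ up to 3PN terms.

The second kind comprises the 2.5PN corrections to the mass quadrupole radiation; their analogues for the other moments enter the luminosity only at 3.5PN order. They are (i) the change in the orbit caused by radiation reaction, (ii) terms in $I_{ab}$ that are linear in the velocity, and (iii) nonlinear additions to $I_{ab}^{(3)}$, including the memory. The last have the forms $I^{(n)}I^{(6-n)}$, $\varepsilon_{cda}I^{(5)}_{bc}J_d$ and $(r\dot r)^{(n)}I^{(5-n)}$, where $J_d$ is the angular momentum.

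None of these affects the spectrum at 2.5PN order, provided that $\mathcal E$ and $j$ are evaluated at periapse. Call a quantity even or odd according to its behaviour under $t\to-t$ combined with the reflection $\phi\to-\phi$. The conservative orbit is even, so $I_{ab}$ is even and $I^{(3)}_{ab}$ is odd. The reaction force is odd. The displacement it produces obeys a linear equation that respects the symmetry and has vanishing data at $t=0$, so by uniqueness it is odd too. Thus (i) and (ii) add odd terms to $I_{ab}$, and even terms to $I_{ab}^{(3)}$. The terms (iii) are even by inspection. The reflection acts on $Q_{2m}$ as complex conjugation, so odd terms have imaginary Fourier transforms and even terms have real ones. The corrections therefore do not interfere with the leading amplitude.

Since $\dd\mathcal E/\dd t$ and $\dd j/\dd t$ are even functions of time at leading order, the periapse values are the means of the initial and final values. The same means remove radiation reaction from the scattering angle at linear order~\cite{BiniDamour}.

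For an encounter with mean energy zero and mean angular momentum $j$, we conclude that
\begin{equation}
\frac{\dd E}{\dd\omega}=\frac{\pi\nu^2}{4R^2}\,(1+2\pi\omega)\,\mathcal L(\omega T),
\label{eq:spectrum}
\end{equation}
with a relative error of 3PN order at fixed $\lambda$. Here
\begin{align}
\mathcal L={}&\frac{\mathcal H_{22}}{5}+\frac{\mathcal H_{20}}{15}+\frac{\Delta^2\epsilon}{\rho}\left(\frac{\mathcal H_{33}}{378}+\frac{\mathcal H_{31}}{630}+\frac{64\mathcal H_{21}}{45\rho}\right)\nonumber\\
&+\sigma^2\epsilon^2\left(\frac{\mathcal H_{44}}{36288}+\frac{\mathcal H_{42}}{63504}+\frac{\mathcal H_{40}}{141120}+\frac{\mathcal H_{32}}{63}+\frac{\mathcal H_{30}}{105}\right),
\label{eq:L}
\end{align}
where $\mathcal H_{lm}=H_{lm}^2+H_{l,-m}^2$, so that $\mathcal H_{l0}=2H_{l0}^2$. The amplitudes are given by \eqnref{recur}, \eqnref{rules} and \eqnref{series}.

As $\epsilon\to0$ we have $R\to r_p$, $\kappa_m\to0$ and $\lambda\to\sqrt2f/f_c$, where $f_c$ is the Keplerian frequency of a circular orbit at periapse. Both $A$ and $B$ become Airy integrals,
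\begin{equation}
A=\frac{K_{1/3}(2\lambda/3)}{\sqrt3\,\pi},\qquad B=\frac{K_{2/3}(2\lambda/3)}{\sqrt3\,\pi},
\label{eq:Bessel}
\end{equation}
and $\frac58\mathcal L$ tends to $(8\lambda^2B-2\lambda A)^2+(64\lambda^4+\frac43\lambda^2)A^2$. This is the function $\ell$ of BG, whose $A$ and $B$ are $\sqrt2$ and $2$ times ours.

\subsection{Spin and Eccentricity}

Suppose that the bodies are black holes with spins $S_1\mathbf z$ and $S_2\mathbf z$, and let
\begin{equation}
S=S_1+S_2,\qquad S_*=\frac{M_2}{M_1}S_1+\frac{M_1}{M_2}S_2,\qquad a=S+S_*,\qquad \Sigma=\frac{S_2}{M_2}-\frac{S_1}{M_1}.
\end{equation}
With the covariant spin condition~\cite{Kidder,Poisson}, $\mathcal E$ gains $(jS_*-a^2/2)/r^3$ and the orbital angular momentum $j$ gains $S_*v^2/2-(2S+S_*)/r$. The time-dependent additions to the moments that matter at 2PN order are
\begin{equation}
\delta I_{ab}=\tfrac43\nu S_*\STF\{2x_a(\mathbf v\times\mathbf z)_b-v_a(\mathbf x\times\mathbf z)_b\},\qquad \delta J_{ab}=-\tfrac32\nu\Sigma\STF x_az_b .
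\end{equation}
The right sides of \eqnref{radial} and \eqnref{angular} gain $\{2a^2-(8S+4S_*)j\}/(j^4\xi)$ and $4S/(j^3\xi)$ respectively. Matching powers of $X$ as before,
\begin{equation}
\delta\rho=\delta\beta_1=\frac{4S+2S_*}{j^3}-\frac{a^2}{j^4},\qquad \delta k=-\frac{4S+3S_*}{j^3}+\frac{3a^2}{2j^4},\qquad \delta\chi=\left(\frac{2a^2}{j^4}-\frac{4a}{j^3}\right)wX .
\end{equation}
Dropping a constant in $P_{20}$, we find
\begin{gather}
\delta P_{22}=\frac{q^2}{j^3}\left(8aq+4S_*-\frac{8S_*}{3p}\right)-\frac{2a^2q^2}{j^4}\left(2q+1-\frac2p\right),\nonumber\\
\delta P_{20}=2Y\delta\rho,\qquad \Delta\,\delta P_{21}=\frac{3\Sigma}{2j}q^2 .
\label{eq:spin}
\end{gather}
With these changes \eqnref{spectrum} includes all spin effects to 2PN order. The 2.5PN spin terms are not included.

A small mean energy can be treated in the same way. Let $\eta=1-e^2=-2\mathcal Ej^2$, which adds $-\eta\xi^2/4$ to \eqnref{radial}. To first order in $\eta$, and neglecting $\eta\epsilon$, substitution shows that the orbit is $r=RY\{1-\eta(Y+2)/20\}$ and $\chi=\eta w/5$, with
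\begin{equation}
\delta\rho=\frac{2\eta}{5},\qquad\delta P_{22}=\frac{\eta}{10}q^4(q^2+2q-6),\qquad\delta P_{20}=-\frac{\eta}{10}Y^2(Y+2).
\label{eq:ecc}
\end{equation}
This also gives the 2.5PN spectrum of an encounter that \emph{starts} with zero energy and angular momentum $j_{\rm in}$. Subtracting half of the leading-order losses~\cite{Peters}, one should use $\eta=170\pi\nu/(3j^5)$ and $j=j_{\rm in}-12\pi\nu/j_{\rm in}^4$.

\subsection{Peak and Low-Frequency Limit}

The Keplerian spectrum peaks at $\lambda\simeq2.315$. Summing \eqnref{series} and its derivative with respect to $\kappa$ at this point gives, for $\kappa=0$,
\begin{equation}
(A,B,C,D)\simeq(0.03823,\,0.04163,\,0.06527,\,0.04764),\qquad(\partial_\kappa A,\partial_\kappa B)\simeq(0.09115,\,0.07040).
\end{equation}
Derivatives with respect to $\lambda$ follow from \eqnref{ode}. The Keplerian values are $\mathcal L\simeq8.451$ and $\mathcal L''\simeq-4.999$. The corrections \eqnref{P20}, \eqnref{H22}, \eqnref{Hlead}, \eqnref{spin} and \eqnref{ecc} produce a slope
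\begin{equation}
\mathcal L'\simeq24.06k+(4.14-5.55\nu+13.47\Delta^2)\epsilon-\frac{1.11S+12.79S_*}{j^3}+1.75\eta .
\end{equation}
The tail factor is $1+4\pi\lambda/j^3$, so the maximum moves by $\delta\lambda=-(\mathcal L'+4\pi\mathcal L/j^3)/\mathcal L''$. Dividing by $T$, to 1.5PN order,
\begin{equation}
\omega_{\rm peak}\simeq\frac{4.630}{j^3}\left(1+\frac{4.76-2.13\nu}{j^2}+\frac{9.18-14.41S-10.34S_*}{j^3}-0.45\eta\right).
\label{eq:peak}
\end{equation}
The last coefficient is Newtonian, and agrees with the slope at $e=1$ of the fit by Hamers~\cite{Hamers}.

For $\eta=0$ and $\lambda\to0$, the amplitudes $H_{2,\pm2}$ and $H_{20}$ behave as $-4c_A(\kappa_m)\lambda^{2/3}$, while all other contributions are $O(\lambda\ln\lambda)$. Using \eqnref{constants} and $T^2=2R^3$, the scale $R$ cancels from \eqnref{spectrum}, leaving
\begin{equation}
\frac{\dd E}{\dd\omega}\sim\frac{8\nu^2\,\Gamma(1/3)^2}{5\pi}\left(\frac{2\omega^2}{9}\right)^{2/3}\left(1-\frac12\sin^2\Delta\phi\right).
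\label{eq:soft}
\end{equation}
Relativistic effects enter this limit only through the angle between the incoming and outgoing directions.

\subsection{Total Energy}

The published energy losses provide an independent test of the coefficients above. Without the tail factor, the integral of \eqnref{spectrum} is $\pi\nu^2j^{-7}\rho^{-7/2}$ times the right side of \eqnref{L}, with each $\mathcal H_{lm}$ replaced by
\begin{equation}
\mathcal N_{lm}=2\int_0^\infty\mathcal H_{lm}\,\dd\lambda=\frac1\pi\int_{-\infty}^\infty\left|\frac{\dd^{l+1}}{\dd\theta^{l+1}}\left\{\left(\frac qp\right)^{mk}P_{lm}\right\}\right|^2\dd\theta .
\end{equation}
The operator $\dd/\dd\theta$ multiplies $(q/p)^{mk}p^{-n}q^{-n'}$ by $i(n'/q-n/p-2mkX)/(Y+bX)$, and conjugation exchanges $p$ and $q$. After expanding in $b$, the only integral needed is
\begin{equation}
\frac1\pi\int_{-\infty}^\infty\frac{\dd w}{p^nq^{n'}}=2^{2-n-n'}\binom{n+n'-2}{n-1}.
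\end{equation}
For nonspinning bodies we obtain
\begin{align}
\mathcal N_{22}&=\frac{565}{2}+\frac{[8476,1305]}{2}\epsilon+\frac{[270636719,-28674724,-5591960]}{8064}\epsilon^2,\nonumber\\
\mathcal N_{20}&=\frac52+\frac{[-130,5]}{2}\epsilon+\frac{[329785,-8588,-94120]}{2688}\epsilon^2,\qquad
\mathcal N_{21}=\frac{315}{64}+\frac{[66165,-29700]}{1024}\epsilon,\nonumber\\
\mathcal N_{33}&=\frac{1318275}{16}+\frac{[119359725,35841750]}{128}\epsilon,\qquad
\mathcal N_{31}=\frac{7875}{16}+\frac{[-786715,306950]}{128}\epsilon,\nonumber\\
\mathcal N_{44}&=\frac{303683625}{8},\quad\mathcal N_{42}=146475,\quad\mathcal N_{40}=\frac{34125}{8},\quad\mathcal N_{32}=\frac{421575}{128},\quad\mathcal N_{30}=\frac{1155}{128}.
\end{align}
These sum to
\begin{equation}
E_{\rm inst}=\frac{\pi\nu^2}{j^7}\left\{\frac{170}{3}+\left(\frac{13447}{20}-\frac{1127}{3}\nu\right)\epsilon+\left(\frac{5839651}{1008}-\frac{258051}{40}\nu+\frac{5481}{4}\nu^2\right)\epsilon^2\right\},
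\end{equation}
and all six coefficients agree with Eq.~(37) of Cho~\cite{Cho}.

The corrections \eqnref{spin} and \eqnref{ecc}, with the accompanying changes in $\rho$ and $k$, add
\begin{equation}
-\frac{12579S+8673S_*}{5j^3}+\frac1{j^4}\left(\frac{5544}{5}a^2+\frac{63}{4}\Sigma^2\right)-\frac{244}{5}\eta
\end{equation}
inside the braces. The spin-orbit term is the zero-energy limit of the loss per orbit found by Gergely, Perj\'es and Vas\'uth~\cite{GPV}. The quadratic term matches the Kerr flux~\cite{SagoFujita} in the test-mass limit, and the last term matches Peters and Mathews~\cite{PM}.

The tail contributes $8\pi^2\nu^2j^{-10}\rho^{-5}\int_0^\infty\lambda\mathcal L\,\dd\lambda$, and so tests how the energy is distributed in frequency. For the functions \eqnref{Bessel}, the integrals of
\[
\lambda^3A^2,\quad\lambda^4AB,\quad\lambda^5A^2,\quad\lambda^5B^2,\quad\lambda^6AB,\quad\lambda^7A^2,\quad\lambda^7B^2
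\]
are $1$, $5/2$, $7$, $8$, $28$, $120$ and $132$ times $1/(3\sqrt3\pi)$ (Gradshteyn and Ryzhik~\cite{GR} 6.576.4). Hence
\begin{equation}
E_{\rm tail}=\frac{\pi\nu^2}{\sqrt3\,j^{10}}\left\{\frac{169984}{45}+\epsilon\left(c_0+\frac{2818048}{63}\nu+\frac{1448960}{63}\Delta^2+\frac{4096}{9}\Delta^2\right)\right\},
\end{equation}
where the last two terms come from $I_{abc}$ and $J_{ab}$. The four explicit numbers agree with Eqs.~(33) and (34) of Cho~\cite{Cho}. The constant $c_0$ involves integrals of $C$, $D$, $\partial_\kappa A$ and $\partial_\kappa B$; we have not evaluated it for comparison.

\section{Applicability\label{sec:application}}

\subsection{Range of Validity}

Equation \eqnref{spectrum} is an expansion at fixed $\lambda$, and it is not uniform at either end of the spectrum. At high frequencies the relative corrections grow as $\epsilon\lambda$, as \eqnref{H22} shows, so we need $\lambda\ll j^2$. At low frequencies the waves come from distant parts of the orbit, where a small binding energy matters, so we need $\lambda^{2/3}$ to be large compared with both $|\eta|$ and the radiative change in $\eta$, which is $O(\nu j^{-5})$. The limit \eqnref{soft} is to be understood within this range. For extreme mass ratios the radiative restriction is negligible.

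The 3PN total energy~\cite{Cho} indicates the size of the omitted terms. For a test body in the Schwarzschild spacetime, $j^2=2r_p^2/(r_p-2)$. At $r_p=20M$ the 1PN to 2.5PN terms are $0.27$, $0.13$, $0.05$ and $0.05$ of the leading term at the same $j$, and the 3PN term is $0.03$. At $r_p=60M$ the 3PN term is about $0.001$. These figures are estimates rather than error bounds, and we have made no comparison with numerical spectra. Convergence is already slow at $20M$, so zoom-whirl orbits still call for strong-field methods.

\subsection{Astrophysical Implications}

For a small body on an equatorial orbit about a Kerr black hole, $\nu\to0$, $S_*\to0$ and $S=a$. The Boyer--Lindquist periapse satisfies $j^2=2r_p+2(j-a)^2/r_p$~\cite{BG}. Restoring $M$, equation \eqnref{peak} becomes
\begin{equation}
f_{\rm peak}\simeq1.637f_c\left\{1-0.62\frac{M}{r_p}+\left(3.24-0.85\frac aM\right)\left(\frac{M}{r_p}\right)^{3/2}+\ldots\right\}.
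\end{equation}
The two corrections have opposite signs, and for $r_p\ge20M$ their sum is at most $1.5\%$ in magnitude for any spin. To this order, the Keplerian relation between peak frequency and periapse is considerably more accurate than the $10\%$ that BG found for the energy.

The height of the spectrum is more sensitive. At $r_p=20M$ the tail alone raises it by more than $11\%$ at the peak, and by more at higher frequencies. In contrast, an orbit making $1.1$ rotations, the cutoff adopted by BG, has a low-frequency limit \eqnref{soft} that is $17\%$ below the Keplerian one. Rescaling the Keplerian spectrum to the correct total energy cannot reproduce both effects. Equation \eqnref{spectrum} includes them, and can be used in signal-to-noise estimates both for LISA bursts and for encounters between black holes of comparable mass.

\end{document}
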